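\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\diag}{diag}
\newcommand*{\K}{\textup K}
\newcommand*{\KK}{\textup{KK}}
\newcommand*{\KKcat}{\mathfrak{KK}}
\newcommand*{\Cst}{\textup C^*}
\newcommand*{\Cont}{\textup C}
\newcommand*{\id}{\textup{id}}
\newcommand*{\braid}{\textsf{braid}}
\newcommand*{\oth}{\otimes_{\textup h}}
\newcommand*{\N}{\mathbb N}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\R}{\mathbb R}
\newcommand*{\C}{\mathbb C}
\newcommand*{\Mat}{\mathbb M}
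\newcommand*{\Comp}{\mathcal K}
\newcommand*{\Bound}{\mathcal L}
\newcommand*{\E}{\mathcal E}
\newcommand*{\Hilb}{\mathcal H}
\newcommand*{\Toep}{\mathcal T}
\newcommand*{\Univ}{\mathfrak U}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand*{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title[Nuclear models and the K\"unneth formula]{Nuclear models for K-theory classes and the K\"unneth formula for Haagerup tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach a nuclear \(\Cst\)-algebra to each finite system of noncommutative quadratic polynomials. We prove that every K-theory class of a Haagerup tensor product of separable \(\Cst\)-algebras comes from one of these algebras. Hence the Universal Coefficient Theorem for nuclear \(\Cst\)-algebras would imply the K\"unneth formula for the Haagerup tensor product of arbitrary separable \(\Cst\)-algebras, a formula that is false for the minimal and maximal tensor products. As applications, we obtain a Lefschetz formula and two statements about matrices over \(\Cst\)-algebras, the failure of any of which would produce a nuclear \(\Cst\)-algebra outside the bootstrap class.
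\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let \(D\) and \(B\) be separable \(\Cst\)-algebras and let \(\otimes\) be the minimal tensor product. Two classes \(\eta\in\K_0(D\otimes B)\) and \(\varepsilon\in\KK_0(B\otimes D,\C)\) determine an endomorphism
\[
f\colon D\xrightarrow{\eta\otimes\id}D\otimes B\otimes D\xrightarrow{\id\otimes\varepsilon}D
\]
in the Kasparov category \(\KKcat\), and an integer
\begin{equation}
\label{eq:Lef}
\C\xrightarrow{\eta}D\otimes B\xrightarrow{\braid}B\otimes D\xrightarrow{\varepsilon}\C.
\end{equation}
If \(B\) is dual to \(D\), then all endomorphisms of \(D\) arise in this way, and \eqref{eq:Lef} is the categorical trace of \(f\). The \emph{Lefschetz formula} asserts that \eqref{eq:Lef} is the supertrace of \(\K_*(f)\otimes\mathbb Q\). It holds whenever a non-zero multiple of \(\eta\) is a finite sum of exterior products. Thus it is a consequence of the K\"unneth formula.

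The Lefschetz formulas of Dell'Ambrogio, Emerson, Kandelaki and Meyer \cite{DEKM,DEM} assume that \(D\) lies in a bootstrap class. Without group actions, this means that \(D\) is \(\KK\)-equivalent to a commutative \(\Cst\)-algebra or, equivalently, satisfies the Universal Coefficient Theorem (UCT) of Rosenberg and Schochet \cite{RS}. Whether this is automatic for nuclear \(D\) is the \emph{UCT problem}, which is open (see \cite{Gardella,HW}). For non-nuclear algebras the K\"unneth formula fails, with both the minimal and the maximal tensor product (Example~\ref{exa:Kazhdan}).

We show that the UCT problem nevertheless governs tensor products of all \(\Cst\)-algebras, nuclear or not. The tensor product in question is the Haagerup tensor product \(D\oth B\). It is a Banach algebra, and there are contractive homomorphisms
\[
D\mathbin{\widehat\otimes_\pi}B\to D\oth B\to D\otimes_{\max}B\to D\otimes B,
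\]
starting from the projective tensor product. In particular, every idempotent or invertible matrix over the algebraic tensor product \(D\odot B\) has a class in \(\K_*(D\oth B)\).

To a finite system \(r\) of noncommutative polynomials of degree at most two, we associate a separable \(\Cst\)-algebra \(A(r)\) by generators and relations (Definition~\ref{def:Ar}).

\begin{thm}
\label{thm:Kunneth}
Among the following statements, \textup{(1)}\(\Rightarrow\)\textup{(2)}\(\Rightarrow\)\textup{(3)}\(\Leftrightarrow\)\textup{(4)}.
\begin{enumerate}
\item All separable nuclear \(\Cst\)-algebras lie in the bootstrap class.
\item All the algebras \(A(r)\) lie in the bootstrap class.
\item If \(A\) and \(A'\) are separable and nuclear and \(\K_*(A)=0\), then \(\K_*(A\oth A')=0\).
\item For all separable \(\Cst\)-algebras \(D\) and \(B\), the exterior product is part of a natural exact sequence
\[
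0\to\K_*(D)\otimes\K_*(B)\to\K_*(D\oth B)\to\Tor\bigl(\K_{*+1}(D),\K_*(B)\bigr)\to0.
\]
\end{enumerate}
\end{thm}

This rests on the following Factorisation Theorem, which is our main result. It involves no bootstrap, nuclearity or exactness hypothesis.

\begin{thm}
\label{thm:factor}
The \(\Cst\)-algebras \(A(r)\) are nuclear. Let \(D\) and \(B\) be separable \(\Cst\)-algebras and let \(\eta\in\K_*(D\oth B)\). Then there are a system \(r\) and classes
\[
\eta'\in\K_*(A(r)\oth B),\qquad z\in\KK_0(A(r),D)
\]
with \(\eta=z_*(\eta')\).
\end{thm}

\begin{cor}
\label{cor:tests}
Assume that all \(A(r)\) lie in the bootstrap class. Let \(D\) and \(B\) be any separable \(\Cst\)-algebras.
\begin{enumerate}
\item[(a)] If \(\eta\) comes from \(\K_0(D\oth B)\), then for every \(\varepsilon\) the map \(\K_*(f)\otimes\mathbb Q\) has finite rank and the Lefschetz formula holds.
\item[(b)] Let \(V\subseteq D\) be a finite-dimensional subspace and let \(C>0\). The idempotent matrices of all sizes with entries in \(V\) and norm at most \(C\) generate a finitely generated subgroup of \(\K_0(D)\).
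\item[(c)] If \(D\) and \(B\) are unital and both unit classes have infinite order in \(\K_0\), then every invertible matrix over \(D\odot B\) is square.
\end{enumerate}
\end{cor}

For instance, to disprove the UCT it would suffice to find a finite-dimensional subspace \(V\) of a \(\textup{II}_1\)-factor and projections in \(\Mat_n(V)\), \(n\in\N\), whose unnormalised traces generate a subgroup of \(\R\) that is not finitely generated. We do not solve the UCT problem here. We know neither whether statement~(4) is true nor whether it implies~(1).

Earlier reductions of the UCT problem stay within nuclear \(\Cst\)-algebras. They use finite group actions on \(\mathcal O_2\) \cite{BS}, Cartan subalgebras \cite{BL}, or controlled \(\K\)-homology \cite{WY}. Theorem~\ref{thm:factor} goes in another direction: it turns data in an arbitrary \(\Cst\)-algebra into a nuclear one. It also supplies test cases. Hua and White \cite{HW} observe that there seem to be no explicit separable nuclear \(\Cst\)-algebras for which the UCT is unknown. The algebras \(A(r)\) are explicit, and proving the UCT for them would prove all of Corollary~\ref{cor:tests}.

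The idea of the proof is as follows. A class in \(\K_1(D\oth B)\) is described by a row contraction in \(D\) that satisfies finitely many quadratic relations. Without the relations, a row contraction is modelled by a Cuntz--Toeplitz algebra, as in the work of Popescu \cite{Popescu} and Pimsner \cite{Pimsner}. This algebra is nuclear, but has almost no quotients, so the relations cannot be imposed on it. We impose them up to homotopy instead, through a differential \(d\) on Fock space, and adjoin functions of an operator \(Q\) modelled on \(d+d^*\). Since \(Q^2\) generates a flow on the Toeplitz algebra, the result is still nuclear.

An algebraic precedent, which suggested this approach, is Efimov's theorem that the category of localising motives is rigid \cite{Efimov}. Operators like \(d+d^*\), which change the length of a spin chain, occur in lattice supersymmetry \cite{YF}, and Buchholz and Grundling \cite{BG} use resolvents to treat superderivations on \(\Cst\)-algebras. Our proofs do not use the results of these three articles.

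\subsection*{Outline of the article}
Section~\ref{sec:Haagerup} collects facts about Haagerup tensor products and defines a torsion class. In Section~\ref{sec:Ar}, we construct \(A(r)\) and prove that it is nuclear. Section~\ref{sec:factor} completes the proof of Theorem~\ref{thm:factor}. Theorem~\ref{thm:Kunneth} and Corollary~\ref{cor:tests} are deduced in Section~\ref{sec:application}.

\section{K-theory of Haagerup tensor products}
\label{sec:Haagerup}

For finite families \(s=(s_k)\) in \(D\) and \(b=(b_k)\) in \(B\), let
\[
\row(s)\defeq\Bigl\lVert\sum s_ks_k^*\Bigr\rVert^{1/2},\qquad
\col(b)\defeq\Bigl\lVert\sum b_k^*b_k\Bigr\rVert^{1/2}.
\]
The \emph{Haagerup norm} of \(w\in D\odot B\) is the infimum of \(\row(s)\col(b)\) over all expressions \(w=\sum s_k\otimes b_k\). It is submultiplicative for the usual product on \(D\odot B\) and dominates all \(\Cst\)-norms. The completion is \(D\oth B\).

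We need two standard facts \cite[Chapter~9]{ER}: \(\oth\) is functorial for completely bounded maps, and inclusions of \(\Cst\)-subalgebras induce isometries. The two variables play symmetric roles in \(\K\)-theory, because \(s\otimes b\mapsto b^*\otimes s^*\) is an isometric conjugate-linear anti-isomorphism \(D\oth B\to B\oth D\).

\begin{lem}
\label{lem:functor}
In each variable, \(\K_*(D\oth B)\) defines a homological functor on \(\KKcat\) that preserves countable coproducts. If \(D\) lies in the bootstrap class, then \(\K_*(D\oth B)\to\K_*(D\otimes B)\) is invertible.
\end{lem}

\begin{proof}
Fix \(B\). Homotopy invariance is clear. An extension with a completely positive section splits by completely bounded maps, so it stays exact after tensoring with \(B\). This gives six-term sequences and split exactness. Banach algebra \(\K\)-theory commutes with closures of increasing unions of closed subalgebras. This gives stability and compatibility with direct sums. The functor descends to \(\KKcat\) by the universal property \cite{Higson}. The comparison map is invertible for \(D=\C\), hence on the localising subcategory generated by \(\C\), which is the bootstrap class.
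\end{proof}

Here and below we use that a transformation between functors on \(\KKcat\) is natural once it is natural for \(^*\)-homomorphisms. In particular, the actions of \(\KKcat\) in the two variables commute.

The following well-known example shows that statement~(4) of Theorem~\ref{thm:Kunneth} has no analogue for \(\Cst\)-norms.

\begin{example}
\label{exa:Kazhdan}
Let \(G=\textup{SL}_3(\Z)\) and \(D=B=\Cst(G)\). Let \(p\) be the image of the Kazhdan projection under \(g\mapsto g\otimes g\), in the minimal or maximal tensor product. Choose infinitely many inequivalent finite-dimensional irreducible unitary representations \(\pi_i\). The rank of \((\pi_i\otimes\bar\pi_j)(p)\) is \(\delta_{ij}\). For a finite sum of exterior products, the corresponding matrix has finite rank. So no non-zero multiple of \([p]\) is such a sum.
\end{example}

\subsection{Torsion data}

We need a version of the Whitehead torsion of a chain homotopy equivalence. Let \(B\) be unital, let \(I\) be an ideal in a unital \(\Cst\)-algebra \(C\), and let \(\Gamma\in C\) be a self-adjoint unitary. Conjugation by \(\Gamma\) is a \(\Z/2\)-grading \(\gamma\) on \(C\oth B\). Brackets denote graded commutators.

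\begin{defn}
A \emph{torsion datum} over \(I\) consists of odd elements \(F,P,P'\in I\oth B\) and even elements \(U,V\in1+I\oth B\) with \(F^2=0\), \([F,U]=[F,V]=0\), and
\[
\norm{UV-1-[F,P]}\le\tfrac12,\qquad\norm{VU-1-[F,P']}\le\tfrac12.
\]
\end{defn}

Given such a datum, let
\[
X\defeq\begin{pmatrix}F&U\\0&-F\end{pmatrix},\qquad
Y\defeq\begin{pmatrix}-P&0\\V&P'\end{pmatrix}.
\]
Then \(X^2=0\), and
\[
XY+YX=\begin{pmatrix}UV-[F,P]&UP'-PU\\0&VU-[F,P']\end{pmatrix}
\]
is invertible. So \((X+\lambda Y)^2=\lambda(XY+YX+\lambda Y^2)\) is invertible for all sufficiently small \(\lambda>0\). For such \(\lambda\),
\[
g\defeq\begin{pmatrix}0&1\\\lambda&0\end{pmatrix}^{-1}(X+\lambda Y)
\]
is an invertible element of \(1+\Mat_2(I\oth B)\) that commutes with the projection \(p\defeq\frac12\diag(1-\Gamma,1+\Gamma)\). The \emph{torsion} of the datum is
\[
\tau\defeq[1+p(g-1)]\in\K_1(I\oth B).
\]

\begin{lem}
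\label{lem:torsion}
The torsion is independent of small \(\lambda\), constant along norm-continuous paths of torsion data, and natural for unital \(^*\)-homomorphisms that respect \(I\) and \(\Gamma\). If \(F=P=P'=0\), \(\Gamma(U-1)=U-1\) and \(\Gamma(V-1)=V-1\), then \(\tau=[U]\).
\end{lem}

\begin{proof}
The element \(g\) depends naturally on the datum and continuously on the datum and on \(\lambda\). A single \(\lambda\) works along a compact path. In the last situation, \(g=\diag(V,U)\) and \(1+p(g-1)=\diag(1,U)\).
\end{proof}

\section{Nuclear algebras from quadratic polynomials}
\label{sec:Ar}

Let \(r=(r_j)\) be a finite family of polynomials of degree at most two in noncommuting variables \(x_1,\dotsc,x_m\). Let
\[
T\defeq\C\langle x_k,y_j\rangle
\]
be the free unital algebra with one more letter \(y_j\) for each \(r_j\). The \emph{degree} \(\abs w\) of a word \(w\) is the number of letters \(y_j\) in it. Let \(d\) be the graded derivation of \(T\) with \(dx_k=0\) and \(dy_j=r_j\). Then \(d^2=0\).

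\subsection{The differential on Fock space}

The words form an orthonormal basis of the Fock space, which contains \(T\) as a dense subspace. Left multiplication by a letter \(\alpha\) is an isometry \(L_\alpha\). These isometries generate a \(^*\)-algebra \(\Toep_0\), whose closure \(\Toep\) is the Cuntz--Toeplitz algebra. It is nuclear.

On words of length \(n\), the operator \(d\) is a sum of \(n\) uniformly bounded terms, one for each position. Thus it has norm \(O(n)\) there, and it changes the length by at most one. In particular, it has a formal adjoint \(d^*\colon T\to T\). We have
\[
[d,L_\alpha]=L_{d\alpha},\qquad
[d,L_\alpha^*]=\sum_{\alpha'}L_\alpha^*L_{d\alpha'}L_{\alpha'}^*.
\]
The second formula follows from \(d=\sum_{\alpha'}\bigl(L_{d\alpha'}+(-1)^{\abs{\alpha'}}L_{\alpha'}d\bigr)L_{\alpha'}^*\). Together with their adjoints, these formulas show that
\[
\delta(a)\defeq[d+d^*,a]
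\]
belongs to \(\Toep_0\) for \(a\in\Toep_0\).

\subsection{Supercharges}

Let \(J\) be a unitary with \(J^4=1\) in a \(\Cst\)-algebra, and let \(\Gamma\defeq J^2\). We consider \(^*\)-homomorphisms \(\varphi\) from \(\Cont_0(\R)\) to this algebra such that
\begin{equation}
\label{eq:super}
\begin{aligned}
J\varphi(f)J^*&=\varphi(f)&&\text{for even \(f\),}\\
\Gamma\varphi(f)\Gamma&=-\varphi(f)&&\text{for odd \(f\),}\\
\varphi(f)\cdot J\varphi(g)J^*&=-J\varphi(g)J^*\cdot\varphi(f)&&\text{for odd \(f\) and \(g\).}
\end{aligned}
\end{equation}
If \(J\) acts on a Hilbert module \(\E\), a \emph{supercharge} is a regular self-adjoint operator \(Q\) on \(\E\) whose functional calculus satisfies \eqref{eq:super}. Then \(Q'\defeq JQJ^*\) has the same square and the same domain as \(Q\). We put \(\partial\defeq\frac12(Q-\mathrm iQ')\) on \(\dom Q\).

A \emph{covariant representation} of \(T\) for \(Q\) is a unital, parity-preserving homomorphism \(T\to\Bound(\E)\) such that \(\row(x)\le1\) and each \(a\in T\) preserves \(\dom Q\) and satisfies \([\partial,a]=da\) there. We omit the homomorphism from our notation.

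\begin{defn}
\label{def:equivalence}
Let \(B\) be a unital \(\Cst\)-algebra. An \emph{approximate equivalence} consists of \(u,v\in\C\langle x_k\rangle\odot B\) and \(P,P'\in\operatorname{span}\{y_j\}\odot B\) such that \(uv-1-dP\) and \(vu-1-dP'\) are both of the form \(\sum x_k\otimes b_k\) with \(\col(b)\le\frac12\).
\end{defn}

Let \(\kappa(s)\defeq\max(0,1-s^2)^{1/2}\) and \(\psi(s)\defeq s/\max(1,s^2)\). Both belong to \(\Cont_0(\R)\). For a supercharge, a covariant representation and an approximate equivalence, define
\begin{equation}
\label{eq:datum}
\begin{aligned}
K&\defeq\kappa(Q),&F&\defeq\tfrac12\bigl(\psi(Q)-\mathrm i\psi(Q')\bigr),\\
U&\defeq1+K(u-1)K,&\hat P&\defeq K\bigl(P-(u-1)F^*(v-1)\bigr)K,\\
V&\defeq1+K(v-1)K,&\hat P'&\defeq K\bigl(P'-(v-1)F^*(u-1)\bigr)K.
\end{aligned}
\end{equation}

\begin{lem}
\label{lem:datum}
The elements \(F,\hat P,\hat P',U,V\) form a torsion datum over the ideal generated by the functions \(f(Q)\), \(f\in\Cont_0(\R)\), in any \(\Cst\)-subalgebra of \(\Bound(\E)\) that contains these functions, \(J\) and the image of \(T\). Moreover,
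\begin{equation}
\label{eq:defect}
\begin{aligned}
UV-1-[F,\hat P]&=K(uv-1-dP)K,\\
VU-1-[F,\hat P']&=K(vu-1-dP')K.
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:super}, \(F^2=0\) and \(F\) commutes with \(K\). The operator \(F^*\) maps \(\E\) into \(\dom Q\), and \([\partial,F^*]=Q\psi(Q)=1-K^2\) on \(\dom Q\). Since \(\psi(s)=s\) on the support of \(\kappa\), we have \(FK=\partial K\). Hence \([F,KcK]=K[\partial,c]K\) for every homogeneous \(c\in\Bound(\E)\) that preserves \(\dom Q\). This gives \([F,U]=[F,V]=0\) and
\[
[F,\hat P]=K\bigl(dP-(u-1)(1-K^2)(v-1)\bigr)K.
\]
Subtracting this from \(UV-1=K\bigl(u+v-2+(u-1)K^2(v-1)\bigr)K\) gives the first line of \eqref{eq:defect}. The second is symmetric. The right-hand sides have the form \(\sum Kx_kK\otimes b_k\), so their Haagerup norm is at most \(\frac12\).
\end{proof}

\subsection{The algebras \(A(r)\)}

\begin{defn}
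\label{def:Ar}
Let \(\Univ(r)\) be the universal unital \(\Cst\)-algebra generated by a unital \(^*\)-homomorphic image of \(\Toep\), a unitary \(J\) with
\[
J^4=1,\qquad JL_\alpha J^*=(-\mathrm i)^{\abs\alpha}L_\alpha,
\]
and a \(^*\)-homomorphism \(\varphi\) on \(\Cont_0(\R)\) that satisfies \eqref{eq:super} and
\begin{equation}
\label{eq:resolvent}
aR-R\gamma(a)=R\bigl(\delta(a)+\mathrm ia-\mathrm i\gamma(a)\bigr)R
\qquad\text{for \(a=L_\alpha,L_\alpha^*\).}
\end{equation}
Here \(R\) is the image under \(\varphi\) of \(s\mapsto(s+\mathrm i)^{-1}\). Let \(A(r)\) be the ideal in \(\Univ(r)\) generated by the range of \(\varphi\).
\end{defn}

A non-degenerate representation of \(A(r)\) on a Hilbert space \(\Hilb\) extends to \(\Univ(r)\). By \eqref{eq:super} and \eqref{eq:resolvent}, the closure of \(R\Hilb\) is \(\Univ(r)\)-invariant. On its complement \(\varphi\), and hence \(A(r)\), acts by zero. So \(R\Hilb\) is dense, and \(\varphi\) is the functional calculus of a supercharge \(Q\). Relation \eqref{eq:resolvent} now says exactly that
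\begin{equation}
\label{eq:Qa}
a\dom Q\subseteq\dom Q,\qquad Qa-\gamma(a)Q=\delta(a).
\end{equation}
This extends from the generators to all \(a\in\Toep_0\). Conjugating by \(J\) gives \([Q',a]=[\mathrm i(d-d^*),a]\), so that \([\partial,a]=[d,a]\). Thus \(\alpha\mapsto L_\alpha\) is a covariant representation of \(T\).

Apply Lemma~\ref{lem:datum} in a faithful representation of \(A(r)\). We conclude that each approximate equivalence gives a torsion datum over \(A(r)\), defined by \eqref{eq:datum}. We call it the \emph{universal datum}.

\begin{thm}
\label{thm:nuclear}
The \(\Cst\)-algebra \(A(r)\) is nuclear.
\end{thm}

We use the following facts about von Neumann algebras on separable Hilbert spaces (see \cite{CE-inj,Connes} and \cite[Chapters XV--XVI]{Takesaki}). A separable \(\Cst\)-algebra is nuclear if and only if all its representations generate injective von Neumann algebras. Injectivity passes to corners, to closures of increasing unions, to the algebra generated by two commuting injective algebras, and to the algebra generated by an injective algebra and an abelian unitary group that normalises it. Finally, an injective algebra \(N\) has Schwartz's property~P: for every bounded operator \(k\), the weakly closed convex hull of its conjugates by unitaries of \(N\) meets \(N'\).

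\begin{proof}
Fix a non-degenerate representation on a separable Hilbert space, and use the same names for elements and their images. Let \(H\defeq Q^2\).

First we show that \(\mathrm e^{\mathrm itH}\) normalises \(\Toep\), by the usual argument for quantum spin systems \cite[\S6.2]{BR}. By \eqref{eq:Qa}, each \(a\in\Toep_0\) preserves \(\dom H\), and \(Ha-aH=\delta^2(a)\). There are constants \(C\) and \(c\ge1\) such that the derivation \(\delta^2\) maps each generator \(L_\alpha\), \(L_\alpha^*\) to a combination of monomials of length at most \(c+1\), with coefficients of total absolute value at most \(C\). For a monomial \(a\) of length \(\ell\), this gives
\[
\norm{\delta^{2n}(a)}\le C^n\ell(\ell+c)\dotsm(\ell+(n-1)c).
\]
So \(\sum_n(\mathrm it)^n\delta^{2n}(a)/n!\) converges in \(\Toep\) for \(\abs t<1/(Cc)\), whatever \(\ell\) is. Its sum is \(\mathrm e^{\mathrm itH}a\mathrm e^{-\mathrm itH}\), as we see by comparing the Taylor series of matrix coefficients between vectors in bounded spectral subspaces of \(H\). The group law gives the claim for all \(t\). Thus the von Neumann algebra \(N\) generated by \(\Toep\) and the \(\mathrm e^{\mathrm itH}\) is injective. It is the weakly closed span of the elements \(a\mathrm e^{\mathrm itH}\), \(a\in\Toep_0\), and it is normalised by \(J\).

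Let \(e\in N\) be the spectral projection of \(H\) for an interval \([0,E]\). It commutes with \(J\), \(Q\) and \(Q'\). We work on its range and put \(N_e\defeq eNe\), \(q\defeq Qe\), \(q'\defeq Q'e\). Equation \eqref{eq:Qa} implies \(qa-\gamma(a)q\in N_e\) for all \(a\in N_e\). Equivalently, \((\Gamma q)a-a(\Gamma q)\in\Gamma N_e\). So all conjugates of \(\Gamma q\) by unitaries of \(N_e\) lie in the weakly closed convex set \(\Gamma q+\Gamma N_e\). By property~P, this set meets \(N_e'\). That is,
\[
q=n+c,\qquad n\in N_e,\qquad ca=\gamma(a)c\quad\text{for all \(a\in N_e\).}
\]
The last condition on \(c\) is preserved by adjoints and by \(\gamma\). Hence we may take \(n\) and \(c\) self-adjoint and odd. Conjugation by \(J\) gives a decomposition \(q'=n'+c'\) with the same properties.

Both \(c\) and \(c'\) anticommute with \(n\) and \(n'\). Since \(q^2=q'^2=He\) and \(qq'+q'q=0\), we get
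\[
c^2=He-n^2,\qquad c'^2=He-n'^2,\qquad cc'+c'c=-nn'-n'n.
\]
These are even elements of \(N_e\), so they commute with \(c\), \(c'\) and \(\Gamma\). Thus the skew-adjoint operators \(\Gamma c\) and \(\Gamma c'\) generate a \(\Cst\)-algebra in which their squares and their anticommutator are central. Its irreducible representations have dimension at most two, so its weak closure is injective. It commutes with \(N_e\). It is normalised by \(J\) because \(JcJ^*=c'\) and \(Jc'J^*=-c\).

Therefore, the von Neumann algebra \(M_E\) generated by \(N_e\), \(\Gamma c\), \(\Gamma c'\) and \(Je\) is injective. It is also generated by \(N_e\), \(q\) and \(Je\). As \(E\to\infty\), the algebras \(M_E\) increase, and their union is weakly dense in \(\Univ(r)''=A(r)''\). So \(A(r)''\) is injective.
\end{proof}

\section{The Factorisation Theorem}
\label{sec:factor}

Let \(D\) be a separable unital \(\Cst\)-algebra, and let \(s_1,\dotsc,s_m\in D\) satisfy \(\row(s)\le\frac12\) and \(r_j(s)=0\) for all \(j\). Define a unital homomorphism
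\[
\sigma\colon T\to D,\qquad\sigma(x_k)=s_k,\qquad\sigma(y_j)=0.
\]
Then \(\sigma\circ d=0\). We are going to turn \(\sigma\) into an asymptotic morphism from \(A(r)\) to the compact operators on a Hilbert \(D\)-module.

\subsection{A resolution}

We start from the standard length-one resolution of a module over a tensor algebra (compare \cite{CQ}). Let \(\E\) be the Hilbert \(D\)-module with orthonormal basis consisting of the symbols \(w\), \(w\bar x_k\) and \(w\bar y_j\), where \(w\) runs through the words. We give these symbols \emph{level} \(0\), \(1\) and \(2\), respectively. Their \emph{length} is that of \(w\), and their \emph{degree} is \(\abs w\) plus the level. Let \(\E_0\) be their algebraic \(D\)-linear span. The algebra \(\Toep\) acts on the factor \(w\), and \(J\) acts by \((-\mathrm i)^{\textup{degree}}\).

For \(n\in D\) and a polynomial \(g\) in the \(x_k\) of degree at most two, define \(\bar g(n)\in\E_0\) linearly in \(g\) by
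\[
\bar1(n)\defeq0,\qquad\overline{x_k}(n)\defeq\bar x_k\otimes n,\qquad
\overline{x_kx_l}(n)\defeq x_k\bar x_l\otimes n+\bar x_k\otimes s_ln.
\]
Let \(\partial\defeq d+\beta\) on \(\E_0\), where \(d\) acts on the factor \(w\), and \(\beta\) is zero on level \(0\) and
\begin{align*}
\beta(w\bar x_k\otimes n)&\defeq(-1)^{\abs w}(wx_k\otimes n-w\otimes s_kn),\\
\beta(w\bar y_j\otimes n)&\defeq(-1)^{\abs w}\bigl(wy_j\otimes n-w\,\bar r_j(n)\bigr).
\end{align*}
The operator \(\partial\) lowers the degree by one, and \([\partial,a]=da\) for \(a\in T\). We have \(\partial\bar g(n)=g\otimes n-1\otimes\sigma(g)n\). Since \(\sigma(r_j)=0\), it follows that \(\partial^2=0\).

Define \(\theta\colon\E_0\to D\) by \(\theta(w\otimes n)\defeq\sigma(w)n\) on level \(0\) and by zero on the other levels. Let \(\pi(\xi)\defeq1\otimes\theta(\xi)\). Then \(\theta\partial=0\), and \(\theta a=\sigma(a)\theta\) for \(a\in T\).

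\begin{lem}
\label{lem:contraction}
The map \(\theta\) extends to an adjointable operator, so \(\pi\) is compact. There is \(h\in\Bound(\E)\) that preserves \(\E_0\), maps level \(0\) to the positive levels, vanishes on the positive levels, and satisfies \(\partial h+h\partial=1-\pi\) on \(\E_0\).
\end{lem}

\begin{proof}
On level \(0\), let \(Z(w\alpha\otimes n)\defeq w\otimes\sigma(\alpha)n\) and \(Z(1\otimes n)\defeq0\). Then \(ZZ^*=1\otimes\sum s_ks_k^*\), so \(\norm Z\le\frac12\). If \(p_0\) is the projection onto \(1\otimes D\), then \(\pi=p_0(1-Z)^{-1}\) on level \(0\). This proves the first assertion.

Identify the sum of the positive levels with the range of \(1-p_0\) in level \(0\), by the unitary \(w\bar\alpha\otimes n\mapsto(-1)^{\abs w}w\alpha\otimes n\). The component \(\partial'\) of \(\partial\) from the positive levels to level \(0\) becomes the restriction of \(1-Z\). Let \(h\defeq(1-p_0)(1-Z)^{-1}\), viewed as a map from level \(0\) to the positive levels. Then \(\partial'h=1-\pi\) and \(h\partial'=1\). It remains to check \(d'h+hd=0\) on level \(0\), where \(d'\) is the component of \(\partial\) within the positive levels. The map \(\partial'\) is injective, \(\partial'd'=-d\partial'\) and \(d\pi=\pi d=0\). So the claim follows from
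\[
\partial'(d'h+hd)=-d(1-\pi)+(1-\pi)d=0.\qedhere
\]
\end{proof}

\subsection{Rescaling the resolution}

We rescale \(\beta\) so that it is small on short words, large on long words, and varies slowly in between. For \(t\ge2\), let
\[
\rho_t(n)\defeq t^{-1}(1+n)^{1/t}.
\]
Let \(W_t\) multiply basis vectors of length \(n\) and level \(j\) by \(\rho_t(n)^j\). For an operator \(X\) on \(\E_0\), write \(X_t\defeq W_t^{-1}XW_t\). Then
\[
\partial_t^2=0,\qquad[\partial_t,a_t]=(da)_t,\qquad\partial_th_t+h_t\partial_t=1-\pi,\qquad\theta a_t=\sigma(a)\theta
\]
for \(a\in T\). Here \(h_t=W_t^{-1}h\) is compact and norm-continuous in \(t\), because \(\rho_t(n)\to\infty\) for \(n\to\infty\), locally uniformly in \(t\).

Let \(Q_t\defeq\partial_t+\partial_t^*\) on \(\E_0\), where \(\partial_t^*\) is the formal adjoint of \(\partial_t\). Below, \(C\) denotes constants that are independent of \(t\) and \(n\).

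\begin{lem}
\label{lem:estimates}
\begin{enumerate}
\item The operator \(Q_t\) changes the length by at most one and has norm at most \(C(1+n)\) on length \(n\).
\item \(\norm{[Q_t,a]-\delta(a)}\le C/t\) for \(a=L_\alpha,L_\alpha^*\).
\item \((L_\alpha)_t=L_\alpha m_t\) for a diagonal operator \(0\le m_t\le1\) that is norm-continuous in \(t\) and satisfies \(1-m_t\le C/(t(1+n))\) on length \(n\).
\end{enumerate}
\end{lem}

\begin{proof}
If \(\abs{n-n'}\le1\) and \(j\le2\), then
\[
\bigl\lvert\rho_t(n)^j\rho_t(n')^{-j}-1\bigr\rvert\le\frac C{t(1+n)}.
\]
This proves (3). Since \(d\) preserves the level and has norm \(O(n)\) on length \(n\), it also gives \(\norm{d_t-d}\le C/t\).

The operator \(\beta\) is a finite sum of bounded operators \(b\) of the following kind: \(b\) maps a level \(j\) to a level \(j'<j\), appends a fixed word of length \(l\in\{0,1\}\) to the right of \(w\), and multiplies by \((-1)^{\abs w}\) and by a fixed matrix over \(D\). Such a \(b\) graded-commutes with \(L_\alpha\). It graded-commutes with \(L_\alpha^*\) except on length \(0\). Rescaling multiplies \(b\) on length \(n\) by
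\[
\omega_t(n)=t^{j'-j}(1+n)^{j/t}(1+n+l)^{-j'/t}.
\]
For \(t\ge2\), we have \(\omega_t(n)\le(1+n)/t\), and the logarithmic derivative of \(\omega_t\) has absolute value at most \(1/(1+n)\). So \(\omega_t(0)\le1/t\) and \(\abs{\omega_t(n+1)-\omega_t(n)}\le1/t\). This proves (1) and shows \(\norm{[\beta_t,a]}\le C/t\) for \(a=L_\alpha,L_\alpha^*\). Taking adjoints gives the same bound for \(\beta_t^*\), and (2) follows.
\end{proof}

\begin{lem}
\label{lem:Qt}
The closure of \(Q_t\), again written \(Q_t\), is a supercharge, and \(a\mapsto a_t\) is a covariant representation for it. For \(f\in\Cont_0(\R)\), the operator \(f(Q_t)\) is compact and norm-continuous in \(t\).
\end{lem}

\begin{proof}
Let \(\chi_k\) multiply vectors of length \(n\) by
\[
\min\bigl(1,\max(0,2-k^{-1}\log(1+n))\bigr).
\]
These operators have finite rank and converge strongly to \(1\). Lemma~\ref{lem:estimates}(1) gives \(\norm{[Q_t,\chi_k]}\le C/k\). Compress \(Q_t\) to the lengths at most \(\mathrm e^{2k}+1\), which gives a self-adjoint matrix \(Q^{(k)}\) over \(D\). For \(\xi\in\E_0\) and large \(k\), the vector \(\zeta_k\defeq(Q^{(k)}\pm\mathrm i)^{-1}\xi\) satisfies
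\[
(Q_t\pm\mathrm i)\chi_k\zeta_k=\chi_k\xi+[Q_t,\chi_k]\zeta_k\to\xi.
\]
So \(Q_t\pm\mathrm i\) have dense range, and the closure of \(Q_t\) is self-adjoint and regular \cite[Chapter~9]{Lance}.

On \(\E_0\), we have \(\Gamma Q_t\Gamma=-Q_t\) and \(Q_t'=JQ_tJ^*=\mathrm i(\partial_t-\partial_t^*)\). Since \(\partial_t^2=0\),
\begin{gather*}
\langle Q_t\xi,Q_t\zeta\rangle=\langle\partial_t\xi,\partial_t\zeta\rangle+\langle\partial_t^*\xi,\partial_t^*\zeta\rangle=\langle Q_t'\xi,Q_t'\zeta\rangle,\\
\langle Q_t\xi,Q_t'\zeta\rangle+\langle Q_t'\xi,Q_t\zeta\rangle=0
\end{gather*}
for \(\xi,\zeta\in\E_0\). The first line shows that \(Q_t\) and \(Q_t'\) have the same domain and the same square. The second extends to this domain. Applying it to vectors \(g(Q_t^2)\xi\) with compactly supported \(g\) gives the last relation in \eqref{eq:super}. So \(Q_t\) is a supercharge, and \(\frac12(Q_t-\mathrm iQ_t')\) extends \(\partial_t\).

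By Lemma~\ref{lem:estimates}, \(L_\alpha\), \(L_\alpha^*\) and \(m_t\) have bounded graded commutators with \(Q_t\) on the core \(\E_0\). So they preserve \(\dom Q_t\). The family \((L_{x_k}m_t)_k\) has row norm at most one. Thus \(a\mapsto a_t\) is covariant.

The displayed identities give \(\norm{\partial_t\xi},\norm{\partial_t^*\xi}\le\norm{Q_t\xi}\). Pairing \(\xi=\partial_th_t\xi+h_t\partial_t\xi+\pi\xi\) with \(\xi\), we obtain
\begin{equation}
\label{eq:coercive}
\norm\xi^2\le\bigl(\norm{h_t\xi}+\norm{h_t^*\xi}\bigr)\norm{Q_t\xi}+\norm\xi\norm{\pi\xi},
\end{equation}
first on \(\E_0\) and then on \(\dom Q_t\). Let \(c_k\) be the largest of the norms of \(h_t\), \(h_t^*\) and \(\pi\) on the range of \(1-\chi_k\). By compactness, \(c_k\to0\) locally uniformly in \(t\). If \(c_k\le\frac12\), then \eqref{eq:coercive} for \((1-\chi_k)\xi\) gives
\[
\norm{(1-\chi_k)\xi}\le4c_k\norm{Q_t(1-\chi_k)\xi}\le4c_k\bigl(\norm{Q_t\xi}+C\norm\xi\bigr).
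\]
Hence \(\chi_k(Q_t\pm\mathrm i)^{-1}\to(Q_t\pm\mathrm i)^{-1}\) in norm, locally uniformly in \(t\). The resolvents are strongly continuous in \(t\) because \(t\mapsto Q_t\xi\) is continuous for \(\xi\) in the common core \(\E_0\). So \(\chi_k(Q_t\pm\mathrm i)^{-1}\) is compact and norm-continuous in \(t\). The last assertion follows.
\end{proof}

We have \(\theta\theta^*\ge1\) in \(D\). Let \(\nu\defeq(\theta\theta^*)^{1/2}\). Then \(\iota\defeq\theta^*\nu^{-1}\colon D\to\E\) is an adjointable isometry. Let \(\Pi\defeq\iota\iota^*\).

\begin{lem}
\label{lem:kernel}
For fixed \(t\) and \(f\in\Cont_0(\R)\), the operators \(f(\mu Q_t)\) converge in norm to \(f(0)\Pi\) as \(\mu\to\infty\). Furthermore, \(\Gamma\Pi=\Pi\) and \(\iota^*a_t\iota=\nu^{-1}\sigma(a)\nu\) for \(a\in T\).
\end{lem}

\begin{proof}
The map \(\theta\) vanishes in positive degrees. So \(\Gamma\Pi=\Pi\) and \(\theta\partial_t^*=0\). Also \(\theta\partial_t=0\). Hence \(Q_t\) vanishes on the range of \(\theta^*\), which is the range of \(\Pi\). On the complement \(\ker\theta\), inequality \eqref{eq:coercive} gives \(\norm\xi\le2\norm{h_t}\norm{Q_t\xi}\), so that \(Q_t\) is invertible there. This proves the first claim. The last one follows from \(\theta a_t\theta^*=\sigma(a)\nu^2\).
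\end{proof}

\subsection{The Kasparov class}

Let \(\Cont_{\textup b}\) and \(\Cont_0\) denote norm-continuous functions on \([2,\infty)\) that are bounded or vanish at infinity. By Lemmas \ref{lem:estimates}(2) and~\ref{lem:Qt}, the constant functions \(L_\alpha\) and \(J\) and the functions \(t\mapsto f(Q_t)\) satisfy the relations of Definition~\ref{def:Ar} modulo \(\Cont_0\). So they define a \(^*\)-homomorphism
\[
\Phi\colon\Univ(r)\to\Cont_{\textup b}(\Bound(\E))/\Cont_0(\Bound(\E)),
\]
which maps \(A(r)\) into the ideal \(\Cont_{\textup b}(\Comp(\E))/\Cont_0(\Comp(\E))\). Form the pull-back
\[
\tilde A\defeq\{(a,g)\in A(r)\oplus\Cont_{\textup b}(\Comp(\E)):\Phi(a)=[g]\}.
\]
It is an ideal in the corresponding pull-back of \(\Univ(r)\) and \(\Cont_{\textup b}(\Bound(\E))\). Consider the maps
\[
A(r)\xleftarrow{\ \textup{pr}\ }\tilde A\xrightarrow{\ \textup{ev}_2\ }\Comp(\E)\xleftarrow{\ \operatorname{Ad}\iota\ }D.
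\]
The projection \(\textup{pr}\) has the contractible kernel \(\Cont_0(\Comp(\E))\). It has a completely positive contractive section by Theorem~\ref{thm:nuclear} and the Choi--Effros Lifting Theorem \cite{CE-lift}. So it is a \(\KK\)-equivalence. So is \(\operatorname{Ad}\iota\), which embeds \(D\) as a full corner. Define
\[
z_\sigma\defeq[\operatorname{Ad}\iota]^{-1}\circ[\textup{ev}_2]\circ[\textup{pr}]^{-1}\in\KK_0(A(r),D).
\]

\begin{thm}
\label{thm:index}
Let \((u,v,P,P')\) be an approximate equivalence, and let \(\tau\in\K_1(A(r)\oth B)\) be the torsion of its universal datum. Then \((\sigma\otimes\id)(u)\) is invertible in \(D\oth B\), and its class is \((z_\sigma)_*(\tau)\).
\end{thm}

\begin{proof}
Write \(\sigma\) also for \(\sigma\otimes\id\). Both \(\sigma(u)\sigma(v)\) and \(\sigma(v)\sigma(u)\) are within \(\frac14\) of \(1\), so \(\sigma(u)\) is invertible.

For each \(t\), apply \eqref{eq:datum} to \(Q_t\) and the representation \(a\mapsto a_t\). The resulting elements depend continuously and boundedly on \(t\). Since \(\norm{a_t-a}\to0\) for \(a\in T\), they represent the image of the universal datum under \(\Phi\). Together with the universal datum, they form a torsion datum over \(\tilde A\). Indeed, the algebraic conditions hold in each component, and by \eqref{eq:defect} the two defects have the form \(\sum\tilde x_k\otimes b_k\) with \(\tilde x_k\in\tilde A\), \(\row(\tilde x)\le1\) and \(\col(b)\le\frac12\). By naturality of the torsion, it remains to show that the datum for \(t=2\) has torsion \((\operatorname{Ad}\iota)_*[\sigma(u)]\).

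Keep \(t=2\). For \(\mu\ge1\), replace \(Q_2\) by \(\mu Q_2\) and divide the operators that represent the \(y_j\) by \(\mu\). This is again a supercharge with a covariant representation. So \eqref{eq:datum} gives a norm-continuous path of torsion data over \(\Comp(\E)\). By Lemma~\ref{lem:kernel}, \(K\to\Pi\) and \(F\to0\) as \(\mu\to\infty\). Hence the path extends continuously to \(\mu=\infty\), where
\[
F=\hat P=\hat P'=0,\quad
U=1+\iota(\nu^{-1}\sigma(u)\nu-1)\iota^*,\quad
V=1+\iota(\nu^{-1}\sigma(v)\nu-1)\iota^*.
\]
By Lemma~\ref{lem:torsion}, the torsion is \([U]=(\operatorname{Ad}\iota)_*[\sigma(u)]\).
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:factor}}]
Nuclearity is Theorem~\ref{thm:nuclear}.

For the factorisation, we first make some reductions. The algebras \(D\) and \(B\) are retracts of their unitisations in \(\KKcat\), so we may assume them unital. Let \(\zeta\) be the coordinate function on the circle \(\mathbb T\). The map
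\[
\K_0(D\oth B)\to\K_1\bigl(D\oth\Cont(\mathbb T,B)\bigr),\qquad[p]\mapsto[1-p+p\zeta],
\]
has a left inverse that is natural in \(D\), given by the homomorphism \(D\oth\Cont(\mathbb T,B)\to\Cont(\mathbb T,D\oth B)\) and Bott periodicity. So it suffices to treat \(\K_1\). Since \(\Mat_n(D\oth B)\cong D\oth\Mat_n(B)\), we may assume that \(\eta\) is the class of an invertible element of \(D\oth B\). By density, \(\eta=[u_0]\) for some \(u_0,v_0\in D\odot B\) with
\[
\norm{u_0v_0-1}<\tfrac18,\qquad\norm{v_0u_0-1}<\tfrac18.
\]

Write each of the four tensors \(u_0\), \(v_0\), \(u_0v_0-1\) and \(v_0u_0-1\) as a finite sum whose first factors have row norm at most \(\frac14\). For the last two, we can do this with second factors of column norm at most \(\frac12\). Let \(s_1,\dotsc,s_m\) list all the first factors. Then \(\row(s)\le\frac12\). Replacing each \(s_k\) by the variable \(x_k\), we lift the four tensors to elements \(u,v,e,e'\in\operatorname{span}\{x_k\}\odot B\).

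Let \(r\) be a basis of the space of polynomials of degree at most two that vanish at \(s\). The elements \(uv-1-e\) and \(vu-1-e'\) are annihilated by \(\sigma\otimes\id\), so they lie in \(\operatorname{span}\{r_j\}\odot B\). Thus they equal \(dP\) and \(dP'\) for some \(P,P'\in\operatorname{span}\{y_j\}\odot B\), and \((u,v,P,P')\) is an approximate equivalence. Theorem~\ref{thm:index} gives \(\eta=(z_\sigma)_*(\tau)\).
\end{proof}

\section{Application to K\"unneth and trace formulas}
\label{sec:application}

We recall two consequences of the UCT \cite{RS}. If \(A\) lies in the bootstrap class and \(\K_*(N)=0\), then \(\KK_*(A,N)=0\). For every separable \(D\), there are a separable commutative \(D_0\) and an arrow \(D_0\to D\) in \(\KKcat\) that is invertible on \(\K\)-theory. By the first fact, this \emph{bootstrap approximation} is functorial in \(D\).

\begin{proof}[Proof of Theorem~\textup{\ref{thm:Kunneth}}]
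Theorem~\ref{thm:nuclear} gives (1)\(\Rightarrow\)(2), and (4)\(\Rightarrow\)(3) is trivial. We show that each of (2) and (3) implies
\begin{equation}
\label{eq:vanishing}
\K_*(N\oth B)=0\qquad\text{for all separable \(N\) and \(B\) with \(\K_*(N)=0\).}
\end{equation}
Let \(\eta\in\K_*(N\oth B)\), and write \(\eta=z_*(\eta')\) with \(z\in\KK_0(A(r),N)\) by Theorem~\ref{thm:factor}. If (2) holds, then \(z=0\) and so \(\eta=0\).

Assume (3) instead. Applying Theorem~\ref{thm:factor} in the second variable, we lift \(\eta'\) to a class \(\eta''\in\K_*(A(r)\oth A')\) with \(A'\) separable and nuclear. Let \(A_0\to A(r)\) be a bootstrap approximation. Its cone has vanishing \(\K\)-theory. Up to suspension and \(\KK\)-equivalence, this cone is an extension of \(A_0\) by \(\Cont_0(\R)\otimes A(r)\otimes\Comp\), which is nuclear. So (3) and Lemma~\ref{lem:functor} show that \(\eta''\) comes from \(\K_*(A_0\oth A')\). The composite \(A_0\to A(r)\to N\) is zero, so \(\eta=0\) again.

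Finally, \eqref{eq:vanishing} implies (4). Apply it to the cone of a bootstrap approximation \(D_0\to D\). Lemma~\ref{lem:functor} then gives natural isomorphisms
\[
\K_*(D\oth B)\cong\K_*(D_0\oth B)\cong\K_*(D_0\otimes B),
\]
which respect exterior products. The K\"unneth Theorem for \(D_0\) \cite{Schochet,RS} is the required exact sequence.
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{cor:tests}}]
Statement (4) of Theorem~\ref{thm:Kunneth} holds under our assumption.

(a) The \(\Tor\)-term is a torsion group. So \(\eta\) is rationally a finite sum of products \(a\otimes b\) of \(\K\)-theory classes of equal parity. Both sides of the Lefschetz formula are additive in \(\eta\). For \(\eta=a\otimes b\), the map \(\K_*(f)\) is \(x\mapsto\varepsilon_*(b\otimes x)\,a\). It has rank at most one and supertrace \((-1)^{\abs a}\varepsilon_*(b\otimes a)\), which is the value of \eqref{eq:Lef}.

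(b) If the subgroup is not finitely generated, then there is a sequence of idempotents \(p_n\in\Mat_{k_n}(V)\) of norm at most \(C\) whose classes lie in no finitely generated subgroup. Let \(B\defeq\prod_n\Mat_{k_n}(\C)\). Linear functionals on \(V\) are completely bounded, so \(p\defeq(p_n)\) is an idempotent in \(V\odot B\subseteq D\oth B\). The sequence in (4) extends to this non-separable \(B\) by taking the inductive limit over separable subalgebras. Since \(\K_1(B)=0\) and \(\K_0(B)\subseteq\Z^\N\) is torsion-free, \([p]=\sum_ia_i\otimes b_i\) is a finite sum with \(a_i\in\K_0(D)\) and \(b_i\in\K_0(B)\). Evaluation at \(n\) shows that every \([p_n]\) lies in the group generated by the \(a_i\). This is a contradiction.

(c) The element \([1]\otimes[1]\) has infinite order in \(\K_0(D)\otimes\K_0(B)\). By (4), so has \([1]\in\K_0(D\oth B)\). An invertible \(k\times l\)-matrix over \(D\odot B\) gives \((k-l)[1]=0\), so \(k=l\).
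\end{proof}

\begin{rem}
The proofs locate the nuclear algebra that would violate the UCT. Suppose, for instance, that no non-zero multiple of a class \(\eta\in\K_*(D\oth B)\) is a sum of exterior products. Then the algebra \(A(r)\) built from \(\eta\) in the proof of Theorem~\ref{thm:factor} lies outside the bootstrap class. Here \(r\) consists of the quadratic relations among finitely many elements of \(D\), or of its unitisation, that describe \(\eta\).
\end{rem}

\begin{thebibliography}{99}

\bibitem{BL} S.~Barlak and X.~Li, \emph{Cartan subalgebras and the UCT problem}, Adv. Math. \textbf{316} (2017).

\bibitem{BS} S.~Barlak and G.~Szab\'o, \emph{Rokhlin actions of finite groups on UHF-absorbing \(\Cst\)-algebras}, Trans. Amer. Math. Soc. \textbf{369} (2017).

\bibitem{BR} O.~Bratteli and D.~W. Robinson, \emph{Operator algebras and quantum statistical mechanics~2}, 2nd ed., Springer, 1997.

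\bibitem{BG} D.~Buchholz and H.~Grundling, \emph{Algebraic supersymmetry: a case study}, Comm. Math. Phys. \textbf{272} (2007).

\bibitem{CE-inj} M.-D. Choi and E.~G. Effros, \emph{Separable nuclear \(\Cst\)-algebras and injectivity}, Duke Math. J. \textbf{43} (1976).

\bibitem{CE-lift} M.-D. Choi and E.~G. Effros, \emph{The completely positive lifting problem for \(\Cst\)-algebras}, Ann. of Math. \textbf{104} (1976).

\bibitem{Connes} A.~Connes, \emph{Classification of injective factors}, Ann. of Math. \textbf{104} (1976).

\bibitem{CQ} J.~Cuntz and D.~Quillen, \emph{Algebra extensions and nonsingularity}, J. Amer. Math. Soc. \textbf{8} (1995).

\bibitem{DEKM} I.~Dell'Ambrogio, H.~Emerson, T.~Kandelaki and R.~Meyer, \emph{A functorial equivariant K-theory spectrum and an equivariant Lefschetz formula}, arXiv preprint (2011).

\bibitem{DEM} I.~Dell'Ambrogio, H.~Emerson and R.~Meyer, \emph{An equivariant Lefschetz fixed-point formula for correspondences}, Doc. Math. \textbf{19} (2014); arXiv:1303.4777.

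\bibitem{ER} E.~G. Effros and Z.-J. Ruan, \emph{Operator spaces}, Oxford University Press, 2000.

\bibitem{Efimov} A.~I. Efimov, \emph{Rigidity of the category of localizing motives}, preprint (2025).

\bibitem{Gardella} E.~Gardella, \emph{Classifiability of crossed products}, arXiv:2610.06586.

\bibitem{Higson} N.~Higson, \emph{A characterization of KK-theory}, Pacific J. Math. \textbf{126} (1987).

\bibitem{HW} S.~Hua and S.~White, \emph{Uniqueness for embeddings of nuclear \(\Cst\)-algebras into type \(\textup{II}_1\) factors}, arXiv:2601.08779.

\bibitem{Lance} E.~C. Lance, \emph{Hilbert \(\Cst\)-modules}, Cambridge University Press, 1995.

\bibitem{Pimsner} M.~V. Pimsner, \emph{A class of \(\Cst\)-algebras generalizing both Cuntz--Krieger algebras and crossed products by \(\Z\)}, Free probability theory, Fields Inst. Commun. \textbf{12}, 1997.

\bibitem{Popescu} G.~Popescu, \emph{Isometric dilations for infinite sequences of noncommuting operators}, Trans. Amer. Math. Soc. \textbf{316} (1989).

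\bibitem{RS} J.~Rosenberg and C.~Schochet, \emph{The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized K-functor}, Duke Math. J. \textbf{55} (1987).

\bibitem{Schochet} C.~Schochet, \emph{Topological methods for \(\Cst\)-algebras II: geometric resolutions and the K\"unneth formula}, Pacific J. Math. \textbf{98} (1982).

\bibitem{Takesaki} M.~Takesaki, \emph{Theory of operator algebras III}, Springer, 2003.

\bibitem{WY} R.~Willett and G.~Yu, \emph{The universal coefficient theorem for \(\Cst\)-algebras with finite complexity}, Mem. Eur. Math. Soc. \textbf{8}, 2024.

\bibitem{YF} X.~Yang and P.~Fendley, \emph{Non-local spacetime supersymmetry on the lattice}, J. Phys. A \textbf{37} (2004).

\end{thebibliography}

\end{document}
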